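\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\def\G{{\cal G}}
\def\I{{\cal I}}
\def\E{{\cal E}}
\def\Z{{\cal Z}}
\def\Q{{\cal Q}}
\def\T{{\cal T}}
\def\U{{\cal U}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cS{{\cal S}}
\def\cV{{\cal V}}
\def\KK{{\mathbb K}}
\def\ad{{\mathrm{ad}}}
\def\Ad{{\mathrm{Ad}}}
\def\im{{\mathrm{im}}}
\def\CYB{{\mathrm{CYB}}}
\def\cyc{\sum_{\mathrm{cycl}}}
\def\half{{\textstyle\frac{1}{2}}}
\def\quarter{{\textstyle\frac{1}{4}}}
\def\third{{\textstyle\frac{1}{3}}}

\begin{document}

\begin{center}
{\Large \bf Classification and global existence of solutions of the
Poisson-Lie dynamical Yang-Baxter equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1.0cm}

\begin{abstract}
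We solve the Poisson-Lie analogue of the classical dynamical Yang-Baxter
equation for an arbitrary real or complex self-dual Lie algebra and an
arbitrary invariant right hand side, without making any ansatz.
On every connected, conjugation invariant neighbourhood of the unit in the
simply connected group, each analytic solution is the sum of one explicit
$r$-matrix and a closed basic 2-form. In particular, the explicit $r$-matrix
extends to every such domain that carries an analytic solution.
Smooth solutions have the same description on star-shaped exponential domains
and on the whole group, but not on all domains.
For simply connected groups and for matrix groups we also give a necessary and
sufficient algebraic condition for the existence of a solution defined on the
whole group.
\end{abstract}

\section{Introduction}

The classical dynamical Yang-Baxter equation (CDYBE) with its variable in a
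self-dual Lie algebra $\G$ has a well known canonical solution
\cite{EV,AM,BFP}. Its Poisson-Lie (PL) counterpart, the PL-CDYBE, is an
equation for an equivariant $r$-matrix $R$ whose variable lies in a
corresponding Lie group $G$. It arose in the chiral WZNW model \cite{BFP}, and
Feh\'er and Marshall \cite{FM} identified it with the Jacobi identity of a
Poisson groupoid built from the Heisenberg double. Its right hand side may be
any invariant 3-form $\I$ on $\G$. For $\I=\mu f$, where
$f(X,Y,Z)=\langle[X,Y],Z\rangle$, Proposition 2 of \cite{FM} shows that the
ansatz $R(e^\omega)=F(\ad_\omega)$, with $F$ odd and holomorphic near zero,
gives exactly one solution, namely the one with
\be
F(z)=F(z,\mu):=\nu\coth(\nu z)-\half\coth(\half z),
\qquad \nu^2=\quarter-\mu .
\label{F}\ee
The proof is given for complex simple $\G$, and its extension to self-dual Lie
algebras is indicated in a remark. These $r$-matrices were later quantized in
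\cite{EEM}.

More is known for the ordinary CDYBE, to which the PL-CDYBE reduces near the
unit. Etingof and Schiffmann \cite{ES} proved that its formal solutions at the
origin form a single gauge class. Parmentier and Pujol \cite{PP} treated general
right hand sides and found an analytic representative of the formal class by
means of the double of a Lie quasi-bialgebra; see also \cite{EE}.
For simple $\G$ one can further restrict to a Cartan subalgebra and apply the
classification of \cite{EV}, where closed 2-forms appear as a gauge freedom.
For a general self-dual Lie algebra these results do not describe the smooth or
holomorphic solutions on a given domain, and they do not say which domains
carry a solution.

The present paper addresses these two questions. The main tool is a matrix
Riccati equation, satisfied by every solution along one-parameter subgroups,
which can be linearized and solved explicitly. Let $R_\I$ be the $r$-matrix
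(\ref{RI}) below. We prove the following, for every self-dual $\G$ and every $\I$.
\begin{itemize}
\item Let $G$ be simply connected and let $\check G$ be any connected,
conjugation invariant neighbourhood of the unit. An analytic solution exists on
$\check G$ if and only if $R_\I$ extends analytically to $\check G$. The analytic
solutions are then exactly the sums of $R_\I$ and an analytic closed basic 2-form.
\item Smooth solutions admit the same description on star-shaped exponential
domains, where existence is decided by a spectral condition, and on $G$ itself.
\item If $G$ is simply connected or a matrix group, then a solution exists on the
whole of $G$ if and only if $\I$ satisfies two explicit algebraic conditions.
For complex simply connected $G$ they say that $\G/\ker\I$ is nilpotent.
\end{itemize}

Section 2 compares two arbitrary solutions (Proposition 1). Section 3 constructs
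$R_\I$ and classifies the solutions on domains containing the unit
(Propositions 2 and 3). Global solutions are the subject of Section 4
(Proposition 4). Section 5 contains examples showing that the remaining
hypotheses cannot be dropped.

\section{Comparison of solutions of the PL-CDYBE}

\subsection{The equation}

Let $G$ be a connected Lie group over $\KK={\mathbb R}$ or ${\mathbb C}$, whose
Lie algebra $\G\neq0$ has a nondegenerate invariant symmetric bilinear form
$\langle\ ,\ \rangle$. Maps and differential forms are smooth in the real case
and holomorphic in the complex case; `analytic' means real analytic or
holomorphic, respectively. A {\em domain} is a connected open set
$\check G\subset G$ stable under conjugation. At a point $\Omega\in G$ we write
$A=\Ad_\Omega$. For $X\in\G$, let $D_X$ be half the sum of the left- and
right-invariant vector fields defined by $X$. In the left trivialization
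$D_X=\half(1+A^{-1})X$.

Fix an invariant alternating 3-form $\I$ on $\G$. For a skew operator $R$ on $\G$ put
\[
\CYB(R)(X,Y,Z)=\cyc\langle[RX,RY],Z\rangle ,
\]
the sum being over the cyclic permutations of $X,Y,Z$. A {\em solution} on
$\check G$ is a map $R$ from $\check G$ to the skew operators on $\G$ that is
equivariant, $R(q\Omega q^{-1})=\Ad_qR(\Omega)\Ad_q^{-1}$, and satisfies the PL-CDYBE
\be
\E(R):=\CYB(R)-\cyc\langle(D_XR)Y,Z\rangle=\I(X,Y,Z).
\label{PL}\ee
This is equation (21) of \cite{FM} in the operator form (26) of that paper.

Equivariance alone implies that
\be
[A,R(\Omega)]=0,\qquad [\ad_U,R(\Omega)]=0\quad\hbox{for}\quad U\in\ker(A-1).
\label{comm}\ee
For any two skew operators, the invariance of the scalar product gives
\be
\CYB(R+P)=\CYB(R)+\CYB(P)+\cyc\langle[\ad_{PX},R]Y,Z\rangle .
\label{polar}\ee

Define skew operators $I_X$ by $\langle I_XY,Z\rangle=\I(X,Y,Z)$, so that
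$[\ad_X,I_Y]=I_{[X,Y]}$. The tensor $\I([W,X],Y,Z)$ is skew in $W,X$ and in
$Y,Z$, and its cyclic sum over $X,Y,Z$ vanishes by invariance. Like any algebraic
curvature tensor, it is therefore symmetric under the exchange of the two pairs:
\be
\I([W,X],Y,Z)=\I([Y,Z],W,X),\qquad\hbox{equivalently}\qquad I_Y\ad_X=\ad_YI_X .
\label{pair}\ee
For $\omega\in\G$ we shall use the mutually commuting operators $I_\omega$ and
\be
a=\ad_\omega,\qquad J_\omega=\quarter a-I_\omega,\qquad K=K_\omega=aJ_\omega .
\label{K}\ee

\subsection{Basic 2-forms}

A differential form on $\check G$ is {\em basic} if it is conjugation invariant
and is annihilated by contraction with the vectors tangent to the conjugacy
classes. Let $\Z(\check G)$ be the space of closed basic 2-forms. We identify a
2-form $\beta$ with the skew operator $B$ for which
$\beta(X,Y)=\langle BX,Y\rangle$ in the left trivialization. Then $\beta$ is basic
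if and only if $B$ is equivariant and $B(A-1)=0$.

\bigskip\noindent{\bf Lemma 1.}
{\em Let $R$ be a solution and let $B$ be basic. Then $R+B$ is a solution if and
only if $B$ is closed.}

\bigskip\noindent{\em Proof.}
The image of $B$ lies in $\ker(A-1)$. By (\ref{comm}), each $\ad_{BX}$ commutes
with $R$ and with $B$. Applying (\ref{polar}) to the pairs $(B,B)$ and $(R,B)$, we
get $\CYB(B)=0$ and $\CYB(R+B)=\CYB(R)$. Next,
$\beta(D_X,D_Y)=\langle BX,Y\rangle$. The bracket $[D_X,D_Y]$ is a quarter of the
difference of the left- and right-invariant fields of $[X,Y]$, so it is tangent to
the conjugacy classes. Hence
\[
\E(R+B)=\E(R)-d\beta(D_X,D_Y,D_Z).
\]
The fields $D_X$ span the tangent space on the dense set where $\det(1+A)\neq0$.
{\em Q.E.D.}

\subsection{Linearization along one-parameter subgroups}

We first show that, for a solution $R$ and for $X\in\ker(A-1)$,
\be
(D_XR+\ad_XR^2+I_X)(A-1)+\ad_XR(A+1)=0 .
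\label{ric}\ee
This is an operator version of equation (38) of \cite{FM}.
To derive it, insert $Y=(A-1)W$ into (\ref{PL}) and put $U=\half(A+1)W$.
Both $X$ and $RX$ lie in $\ker(A-1)$. By (\ref{comm}), the two terms of $\CYB(R)$
that contain $RX$ cancel, and the remaining one equals
$-\langle\ad_XR^2Y,Z\rangle$. The vector $D_Y=(1-A^{-1})U$ is the velocity of
$e^{-tU}\Omega e^{tU}$. Thus $D_YR=[R,\ad_U]$, and
\be
\langle(D_YR)Z,X\rangle=-\langle[RX,U],Z\rangle+\langle\ad_XRU,Z\rangle .
\label{t1}\ee
Differentiating $[A^{-1},R]=0$ with
$D_ZA^{-1}=-\half(\ad_ZA^{-1}+A^{-1}\ad_Z)$, we find
\[
(A^{-1}-1)(D_ZR)X=\half(1+A^{-1})\bigl([Z,RX]-R[Z,X]\bigr).
\]
The scalar product of this with $W$ is
\be
\langle(D_ZR)X,Y\rangle=\langle[RX,U],Z\rangle+\langle\ad_XRU,Z\rangle .
\label{t2}\ee
Substitution of (\ref{t1}) and (\ref{t2}) into (\ref{PL}) gives (\ref{ric}).

Call $s\in G$ {\em split} if $\G=\cL\oplus\cM$ with $\cL=\ker(\Ad_s-1)$ and
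$\cM=\im(\Ad_s-1)$. The unit $e$ is split, and so is any $s$ with $\Ad_s$ semisimple.

\bigskip\noindent{\bf Lemma 2.}
{\em Let $s$ be split, let $\omega\in\cL$, and suppose that
$se^{t\omega}\in\check G$ for $t$ in a real interval containing $0$.

(a) For a solution $R$, define the invertible operator $\Phi(t)$ on $\cL$ by
$\dot\Phi=aR(se^{t\omega})\Phi$ and $\Phi(0)=1$. Then $\Phi$ commutes with $a$, and
\be
\frac{\sinh(t\sqrt K)}{\sqrt K}=\frac{\sinh(ta/2)}{a/2}\,\Phi(t)
\qquad\hbox{on}\quad\cL .
\label{key}\ee

(b) If $R_1,R_2$ are solutions and $(R_1-R_2)(A-1)$ vanishes at $s$, then it
vanishes at every $se^{t\omega}$.}

\bigskip\noindent{\em Proof.}
Along the curve we have $A=\Ad_se^{ta}$ and $D_\omega R=\dot R$. The operators $R$
and $I_\omega$ commute with $a$ and $\Ad_s$, so they preserve $\cL$ and $\cM$.
With $\tau=(A-1)e^{-ta/2}$, equation (\ref{ric}) for $X=\omega$ reads
\be
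(\dot R+aR^2+I_\omega)\tau+2R\dot\tau=0 .
\label{ode}\ee
On $\cL$ we have $\tau=a\sigma$, where $\sigma=\sinh(ta/2)/(a/2)$.
For $S=aR$, equation (\ref{ode}) becomes
$(\dot S+S^2+aI_\omega)\sigma+2S\dot\sigma=0$. Hence $y=\sigma\Phi$ satisfies
\[
\ddot y=\bigl(\quarter a^2\sigma+2S\dot\sigma+(\dot S+S^2)\sigma\bigr)\Phi=Ky,
\qquad y(0)=0,\quad\dot y(0)=1 .
\]
This proves (a).

The operator $\sigma(t)$ is invertible outside a discrete set of $t$. So (a) shows
that $\Phi$, and with it $aR|_\cL$, is the same for all solutions. This gives (b) on
$\cL$. On $\cM$, multiply (\ref{ode}) by $\tau$ to get
$\frac{d}{dt}(R\tau^2)=-(aR^2+I_\omega)\tau^2$. Therefore $P=(R_1-R_2)\tau^2$ obeys
the linear equation $\dot P=-a(R_1P+PR_2)$ with $P(0)=0$, and $P\equiv0$.
Since $\tau|_\cM$ is analytic in $t$ and invertible at $t=0$, we conclude that
$R_1=R_2$ on $\cM$. {\em Q.E.D.}

\medskip
The exponential map need not have dense image, but two applications of Lemma 2
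always reach a dense set.

\bigskip\noindent{\bf Lemma 3.}
{\em Let $G$ be a connected real Lie group and $\cS$ a Levi subalgebra of its Lie
algebra. Let $\Sigma$ be the set of conjugates of the elements $se^X$, where
$s=e^Y$ with $Y$ a semisimple element of $\cS$, and $\Ad_sX=X$. Then $\Sigma$ is
dense in $G$. All these elements $s$ are split.}

\bigskip\noindent{\em Proof.}
Such a $Y$ acts semisimply in every finite dimensional representation of $\cS$, so
$\Ad_s$ is semisimple. We may assume that $G$ is simply connected.
If $G$ is semisimple, then $\Sigma=G$ by the real Jordan decomposition
\cite[Section 2]{Kos}. Indeed, the elliptic part of an element is conjugate to some
$e^Y$ with $Y$ in the compact summand of a Cartan decomposition, and $X$ is the sum
of the logarithms of the hyperbolic and unipotent parts.

Otherwise choose a nonzero Abelian ideal $\cV$, with closed normal subgroup
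$\exp\cV$, and use induction on the dimension. The projection to $G/\exp\cV$ is
open. It therefore suffices to show that the fibre over each element
$\bar se^{\bar X}$ of the stated form lies in the closure of $\Sigma$.
Lift $\bar Y$ to $\cS$ and $\bar X$ to a vector $X$ fixed by $\Ad_s$. Write
$\cV=\cV_0\oplus\cV_1$ for the kernel and the image of $\Ad_s-1$ on $\cV$, and put
$g=se^{tX}$. For $u\in\cV_1$ and $v\in\cV_0$, the set $\Sigma$ contains
\[
e^{-u}se^{tX+v}e^{u}
=g\exp\Bigl(\frac{1-e^{-t\,\ad_X}}{t\,\ad_X}\,v+(1-\Ad_g^{-1})u\Bigr).
\]
The two operators on the right are invertible on $\cV_0$ and $\cV_1$, respectively,
at $t=0$, and hence for all $t$ outside a discrete set. For those $t$ we get
$se^{tX}\exp\cV\subset\Sigma$. Now let $t\to1$. {\em Q.E.D.}

\medskip
An {\em exponential domain} is the diffeomorphic image $\check G=\exp\check\G$ of an
open, $\Ad$-invariant set $\check\G\subset\G$ that is star-shaped about $0$.

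\bigskip\noindent{\bf Proposition 1.}
{\em Let $R_1$ be a solution on a domain $\check G$. Then $R_1+B$ is a solution for
every $B\in\Z(\check G)$. Conversely, a solution $R_2$ on $\check G$ has this form
in each of the following cases:

(i) $\check G$ is an exponential domain;

(ii) $\check G=G$;

(iii) $R_1$ and $R_2$ are analytic, and $(R_1-R_2)(A-1)$ vanishes at one split point
of $\check G$. The last condition is automatic if $e\in\check G$.}

\bigskip\noindent{\em Proof.}
By Lemma 1 it is enough to show that $(R_1-R_2)(A-1)=0$ on $\check G$. The zero set
of this function is closed and stable under conjugation. Case (i) is Lemma 2(b) with
$s=e$. In case (iii), let $s$ be the split point. The map
$(q,\omega)\mapsto qse^\omega q^{-1}$ from $G\times\cL$ to $G$ is a submersion at
$(e,0)$. By Lemma 2(b) the function vanishes near $s$, and hence everywhere by
analyticity. This also covers (ii) for complex $G$. For real $G$, apply Lemma 2(b)
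first from $e$ to $s=e^Y$ and then from $s$ to $se^X$, and use Lemma 3.
{\em Q.E.D.}

\section{The solutions on domains containing the unit}

\subsection{An explicit solution}

Introduce the meromorphic function
\[
r(z,w)=-w\sum_{n\geq1}\frac{2\pi^2n^2}
{(\pi^2n^2+\frac14z^2-zw)(\pi^2n^2+\frac14z^2)}
\]
and define
\be
R_\I(e^\omega)=r(a,I_\omega)
=-I_\omega\sum_{n\geq1}2\pi^2n^2\,(\pi^2n^2+K)^{-1}(\pi^2n^2+\quarter a^2)^{-1}.
\label{RI}\ee
This is an analytic, skew and equivariant function of $\omega$ wherever the inverses
exist. Let $\varphi(u)=\sum_{n\geq1}2/(u+\pi^2n^2)$, so that
$z\varphi(z^2)=\coth z-z^{-1}$. Then
\be
R_\I=\ell-\ell_0,\qquad \ell=J_\omega\varphi(K),\qquad
\ell_0=\quarter a\,\varphi(\quarter a^2).
\label{ell}\ee
In particular $r(z,\mu z)=F(z,\mu)$, and for $\I=\mu f$ we recover the $r$-matrix
(\ref{F}) of \cite{BFP,FM}.

Let us verify that $R_\I$ solves (\ref{PL}) near $e$. This step is not new in
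substance: $\ell$ is the generalization of the canonical $r$-matrix considered in
\cite{EE,PP}, and the subtraction of $\ell_0$ is the usual passage from $\G$ to $G$,
cf.\ \cite{AKM,EEM}. For a skew operator valued function on $\G$ write
\[
\cC(\ell)=\CYB(\ell)-\cyc\langle(\partial_X\ell)Y,Z\rangle .
\]
We use the theorem that, on every real or complex self-dual Lie algebra, the function
$\xi\mapsto\ad_\xi\,\varphi(\ad_\xi^2)$ satisfies $\cC=-f$ near $0$
(\cite[Theorem 1]{FP}, after rescaling). Apply it to the double $\G\oplus\G'$, where
$\G'$ is a copy of $\G$ and
\[
[X,Y']=[X,Y]',\qquad [X',Y']=J_XY .
\]
The Jacobi identity follows from the invariance of $\frac14f-\I$. An invariant scalar
product is obtained by declaring $\G$ and $\G'$ isotropic and setting
$(X,Y')=\langle X,Y\rangle$. For $\xi=\omega'$ we have
$\ad_\xi\varphi(\ad_\xi^2)X'=\ell X$. Evaluating the theorem on $X',Y',Z'$ gives
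$\cC(\ell)=\I-\frac14f$, and in particular $\cC(\ell_0)=-\frac14f$.

An equivariant function $R$ on $\G$ satisfies $[\ad_U,R]=-\partial_{aU}R$.
So (\ref{polar}) yields
\[
\cC(\ell_0+R)-\cC(\ell_0)=\CYB(R)-\cyc\langle(\partial_{(1+a\ell_0)X}R)Y,Z\rangle .
\]
Here $(1+a\ell_0)X=\frac a2\coth(\frac a2)X$ is the vector field $D_X$ in exponential
coordinates, so the right hand side is $\E(R)$. Taking $R=R_\I$ we obtain
$\E(R_\I)=\I$.

\bigskip\noindent{\bf Proposition 2.}
{\em A solution exists on an exponential domain $\check G=\exp\check\G$ if and only
if no $K_\omega$ with $\omega\in\check\G$ has an eigenvalue $-\pi^2n^2$ with $n\geq1$.
In this case the solutions are exactly
\[
R=R_\I+B,\qquad B\in\Z(\check G),
\]
and $R_\I$ is the only solution for which $R(e^\omega)\omega=0$ for all $\omega\in\check\G$.}

\bigskip\noindent{\em Proof.}
On $\check\G$ the differential of the exponential map is invertible, which means that
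$\sinh(a/2)/(a/2)$ is invertible. If a solution exists, then (\ref{key}) with $s=e$
and $t=1$ shows that $\sinh(\sqrt K)/\sqrt K$ is invertible as well. This is the
stated condition. Conversely, under this condition (\ref{RI}) is analytic on $\check G$.
It solves (\ref{PL}) near $e$ and hence everywhere, and Proposition 1(i) gives all the
other solutions.

We have $R_\I(e^\omega)\omega=0$ because $I_\omega\omega=0$. If also
$B(e^\omega)\omega=0$, then the closed form $\exp^*\beta$ is annihilated by contraction
with the Euler field. It is then invariant under the dilations $\omega\mapsto t\omega$
for $0<t\leq1$, and letting $t\to0$ gives $\beta=0$. {\em Q.E.D.}

\medskip\noindent{\em Remark 1.}
For simple $\G$ of rank one $\Z(\check G)=0$, so the solution is unique without any
ansatz. In higher rank $\Z(\check G)$ is infinite dimensional, since it contains
$d\chi_1\wedge d\chi_2$ for any class functions $\chi_1,\chi_2$. The ansatz of
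\cite{FM} may then be replaced by the linear normalization in Proposition 2.

\subsection{Arbitrary domains}

Formula (\ref{RI}) involves the logarithm of $\Omega$, which is multivalued or
undefined on a general domain. We prepare for its continuation with two consequences
of (\ref{pair}).

First, $I_{[X,Y]}=\ad_XI_Y-\ad_YI_X$. Hence
$X\mapsto\left(\begin{smallmatrix}\ad_X&I_X\\0&0\end{smallmatrix}\right)$ is a
representation of $\G$. If $G$ is simply connected, it integrates to a representation
$\left(\begin{smallmatrix}A&L\\0&1\end{smallmatrix}\right)$ of $G$. The analytic
function $L$ satisfies $L(e^\omega)=\frac{e^a-1}{a}I_\omega$, and so it commutes with
$A$. If $\I=\mu f$, then $L=\mu(A-1)$ is defined on any $G$. With the principal branch
of the logarithm, put
\be
\hat R=r\Bigl(\log A,\ \frac{\log A}{A-1}\,L\Bigr).
\label{hat}\ee
Near $e$ this equals $R_\I$. At an arbitrary point it makes sense on the generalized
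eigenspace of $A$ for the eigenvalue $1$, because $\log A$ is nilpotent there.

Second, let $\G^\infty$ be the last term of the lower central series. Its orthogonal
complement $\G_\infty$ is the last term of the upper central series. By (\ref{pair})
and induction, the $I_X$ preserve all terms of the lower central series. Being skew,
they also preserve $\G_\infty$, and so they act on the $G$-module
\[
V=\G^\infty/(\G^\infty\cap\G_\infty).
\]
We have $[\G,V]=V$, and $V$ has no invariant vectors because $\G/\G_\infty$ has trivial
centre. Define
\[
M\Bigl(\sum_j\ad_{X_j}v_j\Bigr)=\sum_jI_{X_j}v_j,\qquad v_j\in V .
\]
This is well defined, since $\ad_Y\sum_jI_{X_j}v_j=I_Y\sum_j\ad_{X_j}v_j$ for all $Y$.
The same identity shows that $I_X=M\ad_X=\ad_XM$ on $V$. Thus $M$ commutes with $G$,
and $L=(A-1)M$ on $V$. Since $A$ is unipotent on $\G/\G^\infty$ and on $\G_\infty$,
each generalized eigenspace $E_x$ of $A$ with eigenvalue $x\neq1$ may be regarded as a
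subspace of $V$.

\bigskip\noindent{\bf Proposition 3.}
{\em Let $\check G$ be any domain containing $e$, and suppose that $G$ is simply
connected or that $\I=\mu f$. An analytic solution exists on $\check G$ if and only if
the germ of $R_\I$ at $e$ extends to a single-valued analytic function on $\check G$.
In this case the analytic solutions are exactly $R_\I+B$ with $B\in\Z(\check G)$ analytic.}

\bigskip\noindent{\em Proof.}
By the identity theorem, an analytic extension of $R_\I$ is skew, is infinitesimally
equivariant and satisfies (\ref{PL}). It is therefore a solution, and
Proposition 1(iii) gives the last assertion. It remains to construct the extension
from a given analytic solution $R$. Taking the logarithmic derivative of (\ref{key})
and comparing with (\ref{ell}), we find $aR=aR_\I$ near $e$, and thus
\be
(A-1)(R-R_\I)=0\qquad\hbox{near }e .
\label{near}\ee
In the complex case put $\U=\check G$. In the real case complexify $\G$, and let $\U$
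be a connected complexification \cite{WB} of the manifold $\check G$ to which $A$, $L$
and $R$ extend holomorphically. The algebraic properties of these operators persist
on $\U$.

\smallskip\noindent{\em Step 1: the extension to generic points.}
Let $\U'\subset\U$ be the set where $A$ has the maximal number of distinct eigenvalues.
It is the complement of a proper analytic subset, so it is dense and connected. On
$\U'$ the eigenvalues and the spectral projections of $A$ are locally holomorphic, and
one eigenvalue is identically $1$. Define a holomorphic function $R^\#$ on $\U'$ by
\[
R^\#=\hat R\quad\hbox{on }E_1,\qquad R^\#=R\quad\hbox{on }E_x\hbox{ for }x\neq1 .
\]
By (\ref{near}), $R^\#=R_\I$ near $e$. Consequently $(A-1)(R-R^\#)=0$ on all of $\U'$,
and in particular
\be
(A-1)(R-\hat R)=0\quad\hbox{on }E_1 .
\label{E1}\ee
For $x\neq1$ we claim that
\be
R=F(\log A+2\pi in,\,M)\quad\hbox{on }E_x ,
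\label{Ex}\ee
where the integer $n$ depends on the local branch of $\log x$. Near $e$ we have on $E_x$
\[
\frac{\sinh(\nu a)}{\nu}\Bigl(R+\frac12\,\frac{A+1}{A-1}\Bigr)=\cosh(\nu a),
\qquad\nu^2=\quarter-M .
\]
This identity continues along any path in $\U'$, with $a$ a continuous logarithm of
$A|_{E_x}$. Together with $\cosh^2-\sinh^2=1$ it forces $\sinh(\nu a)/\nu$ to be
invertible, and (\ref{Ex}) follows.

\smallskip\noindent{\em Step 2: reduction of the problem at an arbitrary point.}
Fix $\Omega_0\in\U$. On a small coordinate ball $\cB$ around $\Omega_0$, let $P$ be the
spectral projection of $A$ for the eigenvalues that tend to $1$ at $\Omega_0$. For $\cB$
small enough, $P$ and $\hat RP$ are holomorphic on $\cB$. So is
\[
\delta=(A-1)(R-\hat R)P .
\]
If $\delta=0$ on $\cB\cap\U'$, then $R^\#=\hat RP+R(1-P)$ there, and $R^\#$ extends
holomorphically to $\cB$. It thus suffices to prove that $\delta=0$.

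On $\cB\cap\U'$ the operator $\delta$ preserves each $E_x$. It vanishes on $\ker P$ and,
by (\ref{E1}), on $E_1$. Hence it maps $\G$ into $\G^\infty$ and kills $\G_\infty$, so it
induces an endomorphism of $V$ that is holomorphic on $\cB$. On $E_x\subset\im P$ with
$x\neq1$ it is
\be
\delta=(A-1)\bigl(F(\log A+2\pi in,M)-F(\log A,M)\bigr),
\label{delta}\ee
where $\log$ is now the principal branch.

\smallskip\noindent{\em Step 3: vanishing of $\delta$.}
Join a given point of $\cB\cap\U'$ to $\Omega_0$ by a path that stays in $\cB\cap\U'$
except possibly at its end. Such a path exists in the complex line through the two
points. Along it each $x$ in (\ref{delta}) tends to $1$, and its integer $n$ is constant.
Let $V_\mu$ be a generalized eigenspace of $M$, on which $M=\mu+N$ with $N$ nilpotent, and
put $E=E_x\cap V_\mu$. If $n=0$, then $\delta=0$ on $E$.

Suppose that $n\neq0$ and $E\neq0$. By (\ref{Ex}), $F(\log x+2\pi in,\mu)$ is an
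eigenvalue of $R$, so it remains bounded along the path. The pole of $\coth(z/2)$ at
$2\pi in$ must therefore be cancelled in (\ref{F}). For the number $\nu$ with
$\nu^2=\frac14-\mu$, this requires $\nu\neq0$ and $2n\nu\in{\mathbb Z}$. But then
$F(z+2\pi in,\mu)=F(z,\mu)$. Expanding (\ref{delta}) in $N$, we obtain
\be
\delta=g(A,N)N\quad\hbox{on }E,\qquad
g(x,0)=\frac{\pi in\,(x-1)}{\sinh^2(\nu\log x)} .
\label{g}\ee

This applies to every $x$ with $n\neq0$. Hence, along the path, $\delta$ kills $\ker N$
and maps $V_\mu$ into $NV_\mu$. We may write $\delta=\delta'N$ on $V_\mu$, where the
endomorphism $\delta'$ of the fixed space $NV_\mu$ depends linearly on $\delta$ and is
therefore bounded. On $NE$ it has the eigenvalue $g(x,0)$, which tends to infinity.
So $NE=0$ near the end of the path. The dimension of $NE$ is the multiplicity of $x$ as an
eigenvalue of $A$ on $NV_\mu$, and this is constant along the path. Thus $NE=0$ at the
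initial point too, and (\ref{g}) gives $\delta=0$ there.

We have shown that $R^\#$ extends holomorphically to $\U$. In the real case it is real on
$\check G$, because it is real near $e$. {\em Q.E.D.}

\medskip\noindent{\em Remark 2.}
For any connected $G$, Proposition 3 applies to the component of the unit in the preimage
of $\check G$ in the universal cover. The analytic solutions on $\check G$ are those
$R_\I+B$ that are invariant under the deck transformations preserving this component.

\section{Solutions defined on the whole group}

The subspace $\ker\I=\{X\in\G\,\vert\,I_X=0\}$ is an ideal, and it is killed by every
$I_\omega$. Hence $\ad_\omega$ and $K_\omega$ act on the quotient
\[
\Q=\G/\ker\I ,
\]
and the induced operators depend only on the class of $\omega$ in $\Q$. Let $T$ be a
maximal torus of a maximal compact subgroup of $G$, and let $\T\subset\G$ be the
$\KK$-span of its Lie algebra. Consider the following conditions.
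\begin{itemize}
\item[(A)] For every $\omega\in\G$, neither $\ad_\omega^2$ nor $K_\omega$ has a negative
real eigenvalue on $\Q$.
\item[(B)] The restriction of $\I$ to $\T$ vanishes.
\end{itemize}
In the complex case $\omega$ may be multiplied by any complex number. By Engel's theorem,
(A) then says precisely that $\Q$ is nilpotent. In the real case (A) implies, by the
theorem of Dixmier and Saito \cite{Dix,Sai}, that $\Q$ is solvable and that its exponential
map is an analytic diffeomorphism onto the simply connected group $Q$ with Lie algebra $\Q$.
The same conclusion holds for a complex nilpotent $\Q$. For simply connected $G$, condition
(B) follows from (A), because $Q$ has no nontrivial compact subgroups.

\bigskip\noindent{\bf Proposition 4.}
{\em If the PL-CDYBE has a solution on the whole of $G$, then (A) and (B) hold.
Conversely, suppose that (A) and (B) hold and that $G$ has a finite dimensional
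representation over $\KK$ with discrete kernel, as is the case for matrix groups and for
simply connected groups. Then there is an analytic solution on $G$, and the set of all
solutions on $G$ is an affine space over $\Z(G)$. For simply connected $G$ this set is
$R_\I+\Z(G)$.}

\bigskip\noindent{\em Proof.}
{\em Necessity of (A).}
Let $R$ be a solution on $G$ and fix $\omega$. Equation (\ref{key}) with $s=e$ holds for all
real $t$. After complexifying if necessary, restrict it to the generalized eigenspace
$\G_\lambda$ of $a$. For $t>0$ it can be written as
\be
\prod_{n\geq1}\Bigl(1+\frac{t^2K}{\pi^2n^2}\Bigr)
=\prod_{n\geq1}\Bigl(1+\frac{t^2a^2}{4\pi^2n^2}\Bigr)\,\Phi(t).
\label{prod}\ee
If $\lambda^2$ is not a negative real number, then the right hand side is invertible for all
$t>0$. So $K$ has no negative eigenvalue on $\G_\lambda$.

Suppose now that $\lambda^2<0$, and put $t_0=2\pi/|\lambda|$. Both sides of (\ref{prod}) are
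invertible for $0<t<t_0$. The $n$-th factor of either product at $t_0$ equals its first
factor at $t_0/n$, so all the factors with $n\geq2$ are invertible at $t_0$. The ratio of the
two first factors,
\[
1-aI_\omega\,(\pi^2/t^2+\quarter a^2)^{-1},
\]
is therefore bounded as $t\to t_0$. Here $\pi^2/t^2+\frac14a^2=\epsilon+N$, where $N$ is a
fixed nilpotent operator and $\epsilon\to0$. The coefficient of $\epsilon^{-1}$ must vanish,
so $aI_\omega=0$ and hence $I_\omega=0$ on $\G_\lambda$. By (\ref{pair}), for
$X\in\G_\lambda$ and all $Y,Z$,
\[
\I([\omega,X],Y,Z)=\langle I_\omega X,[Y,Z]\rangle=0 .
\]
Since $a$ is invertible on $\G_\lambda$, this space lies in the (complexified) kernel of $\I$
and does not contribute to $\Q$. This proves (A).

\smallskip\noindent{\em Necessity of (B).}
Let $\Omega\in T$, and let $X,Y,Z$ belong to the Lie algebra of $T$. By (\ref{comm}),
\[
\langle[RX,RY],Z\rangle=\langle RX,[RY,Z]\rangle=\langle RX,R[Y,Z]\rangle=0 .
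\]
Hence $\I(X,Y,Z)=-\cyc D_X\langle RY,Z\rangle$ on $T$. On $T$ the fields $D_X,D_Y,D_Z$ are
translation invariant, so integration over $T$ gives (B).

\smallskip\noindent{\em A solution on the universal cover.}
Assume (A) and let $\tilde G$ be the universal cover of $G$. For $\Omega\in\tilde G$, let
$\omega\in\Q$ be the logarithm of its image in $Q$. The operator $I_\omega$ factors through a
map $\Q\to\G$. We can therefore read (\ref{RI}) as the composition of the projection
$\G\to\Q$, the series evaluated on $\Q$, and the map $-I_\omega:\Q\to\G$. By (A) all the
inverses exist. This extends $R_\I$ analytically to $\tilde G$, and the extension is a
solution by the identity theorem.

\smallskip\noindent{\em Descent to $G$.}
The map $\pi_1(T)\to\pi_1(G)$ is onto, so every element of the kernel $\Gamma$ of
$\tilde G\to G$ has the form $e^c$ with $c$ in the Lie algebra of $T$. For such $c$ the
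operator $\ad_c$ is semisimple with imaginary eigenvalues, and by (A) it vanishes on $\Q$.
Thus $[\T,\G]\subset\ker\I$, and (\ref{pair}) shows that $I_c$ vanishes on $[\G,\G]$ for all
$c\in\T$. Translation by $e^c$ replaces $\omega$ by $\omega+c$. This leaves $a$ and $K$
unchanged on $\Q$, and $I_ca=I_cK=0$. Since $\sum_{n\geq1}2/(\pi^2n^2)=\frac13$, we obtain
\be
R_\I(e^c\Omega)=R_\I(\Omega)-\third I_c,\qquad c\in\T .
\label{shift}\ee
By Proposition 1(ii), a solution on $G$ exists if and only if there is a $B\in\Z(\tilde G)$
with
\be
B(e^c\Omega)=B(\Omega)+\third I_c\qquad\hbox{whenever }c\in\T,\ e^c\in\Gamma .
\label{cob}\ee

Assume now (B) and the existence of the representation, which is faithful on $\G$. Elements
of $\T$ act in it semisimply. The matrix Lie algebra $[\G,\G]$ is algebraic and its radical
consists of nilpotent matrices. By Mostow's theorem \cite{Mos}, each of its semisimple
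elements lies in a Levi subalgebra. Levi subalgebras lie in $\ker\I$ because $\Q$ is
solvable. Hence $\T\cap[\G,\G]\subset\ker\I$.

Let $\cA=\G/[\G,\G]$, with projection $X\mapsto\bar X$. Choose a linear section
$j:\cA\to\G$ that maps $\bar\T$ into $\T$, and put $\I'=j^*\I$. The preceding observations give
\[
\I'(\bar c,\bar X,\bar Y)=\I(c,X,Y)\qquad\hbox{for}\quad c\in\T,\quad X,Y\in\G .
\]
Choose linear coordinates on $\cA$ in which $\bar\T$ is a coordinate subspace. By (B), each
monomial of the constant form $\I'$ can be written as a multiple of
$dx_i\wedge dx_k\wedge dx_l$ with $x_i$ vanishing on $\bar\T$. Replacing it by the same
multiple of $x_i\,dx_k\wedge dx_l$, we obtain a primitive $\beta'$ of $\I'$ that is invariant
under translations by $\bar\T$. The 2-form
\[
\beta_x=\third\,\I'(x,\cdot\,,\cdot)-\beta'_x,\qquad x\in\cA,
\]
is closed, and translation by $\bar c$ changes it by $\frac13\I'(\bar c,\cdot\,,\cdot)$. Its
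pull-back by the homomorphism $\tilde G\to\cA$ is analytic, closed and basic, and it satisfies
(\ref{cob}). This gives an analytic solution on $G$. The description of all solutions is
Proposition 1(ii). {\em Q.E.D.}

\medskip\noindent{\em Remark 3.}
If $G$ is semisimple or compact, then a global solution exists only for $\I=0$, and the global
solutions are the closed basic 2-forms. Indeed, in both cases the solvability of $\Q$ forces
$[\G,\G]\subset\ker\I$, and in the compact case (B) disposes of the centre.

\medskip\noindent{\em Remark 4.}
Let $\I=\mu f$ with $\mu\neq0$, as in \cite{FM}. Then $\ker\I$ is the centre of $\G$ and
$K=(\frac14-\mu)a^2$. Under (A) we have $I_c=0$ for $c\in\T$, so (\ref{cob}) is solved by $B=0$
and no hypothesis on $G$ is needed. A complex group thus carries a global solution if and only
if it is nilpotent. A real group carries one if and only if no $\ad_\omega$ has a nonzero
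imaginary eigenvalue and, in case $\mu>\frac14$, none has a nonzero real eigenvalue.

\section{Discussion}

We have determined all analytic solutions of the PL-CDYBE on domains containing the unit, and
all smooth solutions on exponential domains and on the whole group. One might hope that
Proposition 1 holds for smooth solutions on any domain containing $e$, that its part (iii)
holds at every point, or that (A) and (B) suffice for every connected group. All three
statements are false, already for the six dimensional nilpotent Lie algebra
$\G=\KK^3\oplus\KK^3$ with
\[
[(v,w),(v',w')]=(0,v\times v'),\qquad
\langle(v,w),(v',w')\rangle=v\cdot w'+w\cdot v' .
\]
Identify the simply connected group with $\G$ by the exponential map. Since $a^2=0$, we have
$D_X=\partial_X$. Conjugation acts by $(v,w)\mapsto(v,w+x\times v)$ with $x\in\KK^3$.

Take first $\I=0$. Where $v_1\neq0$, put $u=v_2/v_1$ and $p=w_3/v_1$. For any function $\psi$ of
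one variable, define $R_\psi$ in the linear coordinates by
\[
\langle R_\psi X,Y\rangle=\psi(u)\,(dp\wedge du)(X,Y).
\]
Conjugation fixes $u$ and sends $p$ to $p+x_1u-x_2$, so $R_\psi$ is equivariant. The 2-form is
closed. The image of $R_\psi$ lies in the span of the gradients of $p$ and $u$, and the latter is
central, so $\CYB(R_\psi)=0$. Thus $R_\psi$ is a solution. It depends linearly on $\psi$, and
$R_\psi(A-1)\neq0$ wherever $\psi(u)\neq0$. At these points, which are not split, the germs of
analytic solutions modulo closed basic forms therefore depend on an arbitrary function, and no
finite jet determines them. This may be compared with Xu's example of infinite dimensional moduli
for a base without an invariant complement \cite[Remark 2]{ES}.

For $\KK={\mathbb R}$, choose a smooth $\psi\neq0$ with support in $(-1,1)$, and let $\check G$ be
the complement of the set $\{v_1=1,\ |v_2|\leq1\}$. This is a domain containing $e$. The function
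equal to $R_\psi$ for $v_1>1$ and to zero for $v_1\leq1$ is a smooth solution on $\check G$. It
vanishes near $e$, but it is not basic. So the analyticity of the solutions in Proposition 3 is
essential.

Take next the invariant form $\I=dv_1\wedge dv_2\wedge dw_3$, and let $G$ be the quotient by the
integer translations in $w_3$. Condition (A) holds because $\G$ is nilpotent, and (B) holds because
$\dim\T=1$. By (\ref{cob}), a global solution would require a basic 2-form $\beta$ that changes by
$\frac13dv_1\wedge dv_2$ under $w_3\mapsto w_3+1$. Restrict $\beta$ to the Heisenberg subgroup
$v_3=w_1=w_2=0$. For $(v_1,v_2)\neq0$ its conjugacy classes are the lines in the direction of $w_3$,
so the restriction has the form $b(v_1,v_2)\,dv_1\wedge dv_2$ there. It does not change under the
translation, and hence there is no global solution. Some hypothesis on $G$ is thus needed in the
converse part of Proposition 4.

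Two questions remain open. For a group with no locally faithful representation, we have reduced
global existence to (A) and the linear problem (\ref{cob}), but we have not turned the latter into
a finite dimensional condition. On a domain that avoids $e$ but contains a split point $s$,
Proposition 1(iii) shows that an analytic solution is determined by $R(s)$ up to a closed basic
2-form. We have not determined which values $R(s)$ occur on a given domain.

\end{document}
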